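\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp well-posedness for the periodic Benney system]{Sharp Well-posedness and Non-uniqueness for the Periodic Benney System}
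\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35A02.}
\keywords{Benney system, well-posedness, non-uniqueness, three-wave resonance.}

\begin{document}
\maketitle

\begin{quote}
{\small {\bfseries Abstract.} We determine the spaces $H^r\times H^s$ in which the periodic Benney system is well-posed. When the cubic term is present, the flow is continuous exactly for $r\ge1/2$ and $\max\{-1,r-2\}\le s\le\min\{2r-1,r+1\}$. With or without that term, it is uniformly continuous exactly in the part $s\ge0$ of this region, and there it is global. Just below $H^{1/2}\times L^2$ we construct two different solutions with the same initial data, both limits of smooth solutions. The cubic term is essential for this: without it, well-posedness holds for some $r<1/2$.\par}
\end{quote}

\section{Introduction}

We study the model proposed by Benney \cite{Be} for the resonant interaction of a short wave $u$ with a long wave $v$:
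\begin{equation}\label{B}
\begin{cases}
iu_t+u_{xx}=uv+\beta|u|^2u,\\
v_t=(|u|^2)_x,\\
u(0)=u_0,\quad v(0)=v_0.
\end{cases}
\end{equation}
Here $u$ is complex, $v$ is real, $\beta\in\R$ and $x\in\T=\R/2\pi\Z$. Any other period reduces to this one by a scaling that multiplies $\beta$ by a positive constant.

We write $\int f$ for the mean of $f$ on $\T$, $\bP f=f-\int f$, $\hat f_n$ for the Fourier coefficients, $\lan n\ran=1+|n|$, and $\|f\|_s$ for the norm of $H^s=H^s(\T)$. Throughout, $F=uv+\beta|u|^2u$. Smooth solutions conserve $\int v$ and
\[
M=\int|u|^2,\quad E=\int|u_x|^2+v|u|^2+\tfrac\beta2|u|^4,\quad P=\|v\|_0^2-2\sum_n n|\hat u_n|^2 .
\]

\subsection{Previous results}
On the line, the local theory in $H^{s+1/2}\times H^s$ was developed in \cite{TH,GTV,BOP}. On the torus, Angulo, Corcho and Hakkaev \cite{ACH} proved local well-posedness in $H^r\times H^s$ for
\begin{equation}\label{old}
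\max\{0,r-1\}\le s\le\min\{r,2r-1\},
\end{equation}
and global well-posedness in $H^1\times L^2$. They showed that their bilinear estimates fail outside \eqref{old}, and that uniform continuity fails for $r<0$ when $\beta\ne0$. Their stability theorem for dnoidal waves was extended, in the spectral sense, in \cite{HSS}. We know of no later enlargement of \eqref{old}.

Several related equations have been studied. For the periodic Zakharov system with resonant period, Takaoka \cite{Ta} reached $H^{1/2}\times L^2$, and Compaan \cite{Co} obtained global solutions in $H^{1/2+}\times L^2$. On two-dimensional tori, Wang \cite{Wa} used three-mode interactions to produce blow-up of the $L^2$ norm of the wave when $r<1/2$. A difference of two derivatives between $u$ and the potential appears in \cite{CHN} for the Zakharov system on $\R^d$, $d\geq4$, and in \cite{MWZ} for the periodic cubic Schr\"odinger equation with a fixed potential in $H^s$, $s\ge0$.

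\subsection{Main results}
Smooth data give global smooth solutions (see Section 2), so the following definition makes sense.

\begin{definition}
The system \eqref{B} is \emph{well-posed} in $H^r\times H^s$ if, for each ball of this space, there is $T>0$ such that the solution map for smooth data extends continuously from the ball to $C([0,T];H^r\times H^s)$. It is \emph{uniformly well-posed} if the extension is uniformly continuous.
\end{definition}

Uniform continuity is the requirement made in \cite{ACH}. Set
\[
\cW=\bigl\{(r,s):\ r\ge\tfrac12,\ \ \max\{-1,r-2\}\le s\le\min\{2r-1,r+1\}\bigr\}.
\]

\begin{theorem}[Well-posedness]\label{T1}
Let $\beta\in\R$ and $(r,s)\in\cW$. Then \eqref{B} is well-posed in $H^r\times H^s$. If $s\ge0$, the solution map is Lipschitz on bounded sets. If $s\ge0$ or $r\ge1$, the time $T$ can be taken arbitrarily large.
\end{theorem}

The solution is unique in $C([0,T];H^r\times H^s)$ when $r\ge1$ and $s\ge0$, and in the class of Proposition \ref{base} otherwise.

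\begin{theorem}[Sharpness]\label{T2}
\textup{(a)} For every $\beta$, the system is uniformly well-posed in $H^r\times H^s$ if and only if $(r,s)\in\cW$ and $s\ge0$.

\textup{(b)} For $\beta\neq0$, it is well-posed in $H^r\times H^s$ if and only if $(r,s)\in\cW$.
\end{theorem}

The negative statements hold for every $T>0$ and every ball centred at the origin. In particular, for $\beta\ne0$ the system is ill-posed in $L^2\times H^{-1/2}$. The hardest part of (b) comes from the next result.

\begin{theorem}[Non-uniqueness]\label{T3}
Let $\beta\ne0$. There are $u_0\in\bigcap_{r<1/2}H^r$, $v_0\in L^2$, and two distributional solutions of \eqref{B} with these data, such that:
\begin{enumerate}
\item[(a)] both belong to $C([0,1];H^r\times H^s)$ for all $r<1/2$ and $s<0$, and both are limits of smooth solutions in these spaces;
\item[(b)] they do not coincide on any interval $[0,T]$.
\end{enumerate}
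For any given $r<1/2$, the data can be taken arbitrarily small in $H^r\times L^2$.
\end{theorem}

The hypothesis $\beta\neq0$ cannot be removed from Theorem \ref{T2}(b) or from Theorem \ref{T3}.

\begin{theorem}[Integrable case]\label{T4}
If $\beta=0$, then \eqref{B} is well-posed in $H^r\times H^s$ for $\frac14<r<\frac12$ and $-1\le s\le2r-\frac32$.
\end{theorem}

Two questions are left open. One is global existence for $\frac12\le r<1$, $-1\le s<0$. The other is plain continuity of the flow, for $\beta=0$, in the rest of the triangle $r<\frac12$, $-1\le s\le r-\frac12$.

Theorem \ref{T3} rests on the resonance between $\hat u_N$, $\hat u_{-N}$ and $\hat v_{2N}$. It makes a plane wave $ae^{-iNx}$ unstable at the rate $|a|\sqrt{2N}$ (compare \cite{Wr}), and these rates can be unbounded when $u_0\notin H^{1/2}$. We arrange a lacunary sequence of such waves so that the instability of each one triggers the next lower one. The coupling is of order $N^{-2}$, and it cancels when $\beta=0$.

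A cascade from infinite frequency was used by Christ \cite{Ch} for generalized solutions of the Schr\"odinger equation in negative Sobolev spaces. In fluid mechanics, non-uniqueness has been derived from instabilities and from inverse cascades \cite{Vi,CP,HQSZ}. We borrow this general idea, but no result, from those works.

\section{Local theory}

To allow $s<0$ we put the initial long wave into the linear operator.

\subsection{Bilinear estimates with a rough potential}
Let $V\in H^{-1}$ be real. Since $|\int V|f|^2|\lesssim\|V\|_{-1}\|f\|_0^{1/2}\|f\|_1^{3/2}$, the operator $L=-\p_x^2+V$ is self-adjoint with form domain $H^1$. Let $\lambda_0\le\lambda_1\le\cdots$ be its eigenvalues, with real orthonormal eigenfunctions $e_n$. Put $\mu_n=(\lambda_n-\lambda_0)^{1/2}$ and $S(t)=e^{-itL}$. Constants in this subsection are uniform for $V$ in bounded subsets of $H^{-1}$.

\begin{lemma}\label{spec}
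\textup{(a)} $\mu_n=n/2+O(1)$, and $\|f\|_a^2\sim\sum\lan n\ran^{2a}|\lan f,e_n\ran|^2$ for $|a|\le1$.

\textup{(b)} $e_n'=qe_n+\mu_ng_n$, where $\|q\|_0\lesssim1$, $g_0=0$, the $g_n$ with $n\ge1$ are orthonormal, and $|e_n|+|g_n|\lesssim1$.

\textup{(c)} $\|S(t)f\|_{L^4([0,1];L^\infty)}\lesssim\|f\|_{1/2}$.
\end{lemma}

\begin{proof}
We use the Riccati representation, as in \cite{KT}. For smooth $V$, put $q=e_0'/e_0$. Then $V=q'+q^2+\lambda_0$, so $\|q\|_0^2=\int V-\lambda_0\lesssim1$ and
\[
\lan(L-\lambda_0)f,f\ran=\|f'-qf\|_0^2 .
\]
If $V_j\to V$ in $H^{-1}$, the eigenvalues converge by min--max. The $q_j$ are precompact in $L^2$, because $q_j^2$ is bounded in $L^1$, which embeds compactly in $H^{-1}$. So the identity holds for every $V\in H^{-1}$.

It follows that the functions $g_n=(e_n'-qe_n)/\mu_n$ are orthonormal, and that $\zeta_n=e_n+ig_n$ solves $\zeta_n'=q\ov{\zeta_n}-i\mu_n\zeta_n$. Hence $|\zeta_n|\sim1$, which gives (b).

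For smooth $V$ we have $(\arg\zeta_n)'=-\mu_n-q\sin(2\arg\zeta_n)$. This is negative at the zeros of $e_n$, of which there are $2\lceil n/2\rceil$ per period by the oscillation theorem \cite{MW}. So $|\mu_n-\lceil n/2\rceil|\le\|q\|_0$, and this passes to the limit. The norm equivalence holds for $a=0,1$, and then by duality and interpolation.

For (c) we work on short intervals, following \cite{BGT}. Let $f=\sum_{n\le N}c_ne_n$ and $|I|\le1/N$. Van der Corput's estimate gives $|\sum_{n\le N}e^{\pm inx/2-in^2t/4}|\lesssim|t|^{-1/2}$ for $|t|\le1/N$. By $TT^*$ and the Hardy--Littlewood--Sobolev inequality,
\[
\Bigl\|\sum_{n\le N}d_ne^{\pm inx/2-in^2t/4}\Bigr\|_{L^4(I;L^\infty)}\lesssim\|d\|_{\ell^2}.
\]
On $[0,2\pi]$ we have $e_n=\re(\alpha_ne^{-inx/2})$ with $|\alpha_n|\lesssim1$ and $|\alpha_n'|\lesssim1+|q|$. Also, $e^{-i(\lambda_n-n^2/4)t}$ has derivative $O(N)$. Write each of these two factors as its initial value plus the integral of its derivative. Minkowski's inequality then gives $\|S(t)f\|_{L^4(I;L^\infty)}\lesssim\|f\|_0$. Summing over $N$ intervals costs $N^{1/4}$, and a dyadic decomposition proves (c).
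\end{proof}

Let $X^{a,b}$ be the space with norm $\|S(-t)u\|_{H^b_tH^a}$.

\begin{lemma}\label{bil}
Let $\frac14<\theta<\frac12<b$, $|a|\le2\theta$ and $\frac12\le r\le1$. Then
\begin{align}
\|wu\|_{X^{a,-\theta}}&\lesssim\|w\|_{H^b_tL^2}\|u\|_{X^{a,b}},\label{b1}\\
\|(u_1\ov{u_2})_x\|_{H^{-\theta}_tL^2}&\lesssim\|u_1\|_{X^{1/2,b}}\|u_2\|_{X^{1/2,b}},\label{b2}\\
\|u_1\ov{u_2}u_3\|_{L^2([-2,2];H^r)}&\lesssim\textstyle\prod_{j}\|u_j\|_{X^{r,b}}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Put $\Omega_{nm}=\lan\lambda_n-\lambda_m\ran^{-\theta}$. By Lemma \ref{spec}(a), $|\lambda_n-\lambda_m|\sim|n^2-m^2|$ for $|n-m|\ge C$. Thus $\sum_m\Omega_{nm}^2\lesssim1$.

Suppose that the rows and columns of a matrix $W_{nm}\ge0$ have $\ell^2$ norm $O(1)$. Then
\begin{equation}\label{mat}
\bigl(\lan m\ran^a\lan n\ran^{-a}\Omega_{nm}W_{nm}\bigr)\quad\text{is bounded on }\ell^2 .
\end{equation}
Indeed, the part where $\lan n\ran/\lan m\ran\in[\frac12,2]$ satisfies Schur's test. The other entries are $O(\lan\min(n,m)\ran^{-2\theta}W_{nm})$, so they form a Hilbert--Schmidt matrix.

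Since $H^b(\R)$ is an algebra contained in $H^\theta(\R)$, we also have
\[
\Bigl|\int_\R e^{i(\lambda_m-\lambda_n)t}f_1f_2f_3\,dt\Bigr|\lesssim\Omega_{nm}\|f_1\|_{H^b}\|f_2\|_{H^b}\|f_3\|_{H^\theta}.
\]
After duality and expansion in the $e_n$, estimate \eqref{b1} reduces to \eqref{mat} with $W_{nm}=\|\int we_ne_m\|_{H^b_t}$. The hypothesis on $W$ follows from Bessel's inequality and $|e_n|\lesssim1$.

For \eqref{b2}, pair with $\phi$ in the unit ball of $H^\theta_tL^2$ and use
\[
(e_ne_m)'=2qe_ne_m+\mu_me_ng_m+\mu_ng_ne_m .
\]
The last two terms are handled by \eqref{mat} with $a=\pm\frac12$. The first gives the matrix $\lan n\ran^{-1/2}\lan m\ran^{-1/2}\Omega_{nm}$, which is Hilbert--Schmidt.

Finally, Lemma \ref{spec}(c) gives $X^{1/2,b}\subset L^4_{t,\rm loc}L^\infty$. Then \eqref{b3} follows from $\|fg\|_r\lesssim\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty}$.
\end{proof}

We combine these estimates with \cite[Lemma 2.1]{GTV}: for $\eta\in C_0^\infty(\R)$, $T\le1$ and $\frac12<b<1-\theta$,
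\begin{equation}\label{duh}
\Bigl\|\eta(t/T)\int_0^tf\,dt'\Bigr\|_{H^b(\R)}\lesssim T^{1-b-\theta}\|f\|_{H^{-\theta}(\R)}.
\end{equation}

\subsection{Regularity of the two components}
For $\sigma\ge-1$ and $T\le1$, let $\cV^\sigma$ be the space of real $v$ on $[0,T]\times\T$ with norm $\|v(0)\|_\sigma+\|v_t\|_{L^2_tH^\sigma}$. Let $U_v(t,t')$ be the propagator of $iy_t+y_{xx}=vy$. The next lemma is in the spirit of Kato \cite{Ka}.

\begin{lemma}\label{lin}
Let $v$ range over a ball of $\cV^\sigma$, and let $-1\le a\le\sigma+2$.

\textup{(a)} $U_v(t,t')$ is uniformly bounded on $H^a$, and $U_v(t,t')f$ is continuous in $(t,t',v)$ for each $f\in H^a$.

\textup{(b)} If $\sigma\ge0$ and $a>-1$, then $U_v(t,t')$ is Lipschitz in $v$ for the operator norm of $H^a$.
\end{lemma}

\begin{proof}
Let $A(t)=-\p_x^2+v(t)+\kappa$, with $\kappa$ so large that $\lan Ay,y\ran\sim\|y\|_1^2$. For smooth $v$, solutions satisfy
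\[
\tfrac d{dt}\lan Ay,y\ran=\int v_t|y|^2\lesssim\|v_t\|_{-1}\|y\|_1^2 .
\]
Gronwall's inequality, duality and interpolation give uniform bounds for $|a|\le1$. Duhamel's formula then gives
\begin{equation}\label{weak}
\|U_v-U_{\tilde v}\|_{H^1\to H^{-1}}\lesssim\sup_t\|v-\tilde v\|_{-1}.
\end{equation}
By density and interpolation, this defines $U_v$ for rough $v$ and proves (a) for $-1\le a<1$. For $|a|<1$, part (b) follows by contraction on short intervals, using \eqref{b1} with $V=0$ and \eqref{duh}.

Now let $1\le a\le\sigma+2$. Multiplication maps $H^{a-2}\times H^a$ to $H^{a-2}$. By elliptic regularity, $A(t):H^a\to H^{a-2}$ is an isomorphism with uniform bounds. The operator $\tilde U(t,t')=A(t)U_v(t,t')A(t')^{-1}$ solves the Volterra equation
\[
\tilde U(t,t')=U_v(t,t')+\int_{t'}^tU_v(t,\tau)v_t(\tau)A(\tau)^{-1}\tilde U(\tau,t')\,d\tau
\]
on $H^{a-2}$. Hence each of (a) and (b) passes from $a-2$ to $a$. This proves (a), and proves (b) except at odd integers. For $a=1$ we interpolate between $0$ and $2$, and the other odd integers follow.
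\end{proof}

\begin{lemma}\label{smo}
Let $r>\frac12$ and $0\le s\le\min\{2r-1,r+1\}$. Consider solutions bounded in $C([0,T];H^r\times L^2)$, with $v_0$ bounded in $H^s$. Then $v$ is bounded in $C_tH^s$, and it is a Lipschitz function of $v_0\in H^s$ and $(u,v)\in C_t(H^r\times L^2)$.
\end{lemma}

\begin{proof}
Put $\Gamma(f,g)=\sum_{m\ne\pm l}(m+l)^{-1}\hat f_m\ov{\hat g_l}e^{i(m-l)x}$. Integration by parts in time gives
\begin{equation}\label{nfv}
v(t)=v_0-\bigl[\Gamma(u,u)\bigr]_0^t+\int_0^t\Bigl(\sum_m2im\,\hat u_m\ov{\hat u_{-m}}e^{2imx}-i\Gamma(F,u)+i\Gamma(u,F)\Bigr)dt'.
\end{equation}
The sum over $m$ has $H^{2r-1}$ norm $O(\|u\|_r^2)$. For $a\ge0$, splitting into $|m|\le|k|/4$, $|l|\le|k|/4$ and the rest gives
\[
\sum_{m-l=k}\lan m+l\ran^{-2}\lan m\ran^{-2a}\lan l\ran^{-2r}\lesssim\lan k\ran^{-2\min\{a+1,\,r+1,\,a+r\}}.
\]
By Cauchy--Schwarz, $\Gamma$ maps $H^a\times H^r$ and $H^r\times H^a$ to $H^{\min\{a+1,r+1,a+r\}}$.

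If $v\in C_tH^{s'}$ with $s'\ge0$, then $F\in C_tH^{\min\{s',r\}}$. So \eqref{nfv} gives $v\in C_tH^{\min\{s,s'+1/2\}}$. We iterate from $s'=0$. All terms are multilinear, so differences are estimated in the same way.
\end{proof}

\subsection{Proof of the local theorem}
We write $v=V+w$, so that \eqref{B} becomes
\begin{equation}\label{BL}
iu_t=Lu+wu+\beta|u|^2u,\qquad w_t=(|u|^2)_x .
\end{equation}

\begin{proposition}\label{base}
Let $\frac12\le r<2\theta<1$ and $\frac12<b<1-\theta$. For $(u_0,w_0,V)$ in a ball of $H^r\times L^2\times H^{-1}$, the integral form of \eqref{BL} has a unique solution in $X^{r,b}\times H^b_tL^2$, restricted to an interval $[0,T]$ that depends only on the ball. The solution is Lipschitz in $(u_0,w_0)$. As an element of $C_t(H^r\times L^2)$, it is continuous in $(u_0,w_0,V)$.
\end{proposition}

\begin{proof}
By Lemma \ref{bil} and \eqref{duh}, the integral equations define a contraction for $(S(-t)u,w)$ on a ball of $H^b_t(H^r\times L^2)$, uniformly in $V$. It remains to see that this map is continuous in $V$ at each point. By the uniform multilinear bounds, it suffices to check this at points of $C_0^\infty(\R\times\T)^2$. There it follows from the strong continuity of $S(t)$ on $H^1$ with respect to $V$, given by Lemma \ref{lin}(a). The same lemma lets us return from $S(-t)u$ to $u$.
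\end{proof}

We now prove the local part of Theorem \ref{T1}.

\emph{Step 1: $r<1$.} If $s<0$, apply Proposition \ref{base} with $V=v_0$ and $w_0=0$. If $s\ge0$, apply it with $V=0$ and $w_0=v_0$, and then use Lemma \ref{smo} when $s>0$.

\emph{Step 2: $r\ge1$ and $s\ge0$.} Let $\sigma=\max\{r-2,0\}\le\min\{s,r-1\}$. On balls, the map $u\mapsto v=v_0+\int_0^t(|u|^2)_xdt'$ is Lipschitz from $C_tH^r$ to $\cV^\sigma$ with constant $O(T^{1/2})$. By Lemma \ref{lin}, the equation
\begin{equation}\label{mild}
u(t)=U_v(t,0)u_0-i\beta\int_0^tU_v(t,t')(|u|^2u)(t')\,dt'
\end{equation}
is solved by contraction in $C_tH^r$. Lemma \ref{smo} gives the statements about $v$.

\emph{Step 3: persistence of regularity.} Consider smooth solutions with $u$ bounded in $L^\infty_tH^{1/2}\cap L^4_tL^\infty$ and data bounded in $H^r\times H^{\max\{r-2,-1\}}$. Then $v$ is bounded in $\cV^{-1}$, so \eqref{mild} and Gronwall's inequality bound $u$ in $H^{\min\{r,1\}}$. If $u$ is bounded in $H^k$ with $1\le k<r$, then $v$ is bounded in $\cV^{\min\{k-1,r-2\}}$, and hence $u$ is bounded in $H^{\min\{k+1,r\}}$. Thus $u$ is bounded in $H^r$.

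Now write $v=\int v+q_x$ with $\int q=0$. Conservation of $M$ and $E$ gives $\|u\|_1^2\lesssim1+(1+\|q\|_0)\|u\|_1^{3/2}$. Therefore
\begin{equation}\label{en}
\|u\|_1\lesssim1+\|q\|_0^2,\qquad\|q_t\|_0\le\|u\|_{L^4}^2\lesssim1+\|q\|_0,
\end{equation}
with constants that depend on the norm of the data in $H^1\times H^{-1}$. So this norm grows at most exponentially. Together with Step 2, this shows that smooth data give global smooth solutions.

\emph{Step 4: $r\ge1$ and $s<0$.} Let smooth data converge in $H^r\times H^s$. By Step 1, the solutions $(u_j,v_j)$ converge in $C_t(H^{1/2}\times H^s)$ to some $(u,v)$. By Step 3, $u_j$ is bounded in $H^r$. Hence $u_j\to u$ in $C_tH^{r'}$ for all $r'<r$, and $v_j\to v$ in $\cV^{r-2}$. The limit satisfies \eqref{mild}. Subtracting the equations, and using Lemma \ref{lin}(a), dominated convergence and Gronwall's inequality, we get $u_j\to u$ in $C_tH^r$. \qed

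\section{Global theory}

Below the energy space we add correction terms to the $H^{1/2}$ norm, in the manner of \cite{CKSTT}.

\begin{proposition}\label{glob}
Smooth solutions satisfy $\|u(t)\|_{1/2}+\|v(t)\|_0\le Ce^{C|t|}$, where $C$ depends only on $\beta$ and on $\|u_0\|_{1/2}+\|v_0\|_0$.
\end{proposition}

\begin{proof}
Implicit constants depend on $M$ and $\beta$. Fix $t_0$ and $\kappa\ge1+|P|+\|u(t_0)\|_{1/2}^2$, and let $m_n=(\kappa^2+n^2)^{1/2}$. Define
\begin{gather*}
\cE_2=\sum m_n|\hat u_n|^2,\qquad\cE_3=\sum_{n,l}\frac{\hat v_{n-l}\hat u_l\ov{\hat u_n}}{m_n+m_l},\\
\cE_4=\frac\beta2\sum_{n_1+n_3=n_2+n_4}\Psi\,\hat u_{n_1}\ov{\hat u_{n_2}}\hat u_{n_3}\ov{\hat u_{n_4}},\qquad
\Psi=\frac{m_{n_1}-m_{n_2}+m_{n_3}-m_{n_4}}{n_1^2-n_2^2+n_3^2-n_4^2}.
\end{gather*}
We put $\Psi=0$ when the denominator vanishes; the numerator then vanishes too.

Otherwise, $2\Psi$ is the mean of $m''(n_2+\sigma(n_1-n_2)+\tau(n_3-n_2))$ over $(\sigma,\tau)\in[0,1]^2$. Let $m_*=\max_jm_{n_j}$. If $|n_1-n_2|$ or $|n_3-n_2|$ exceeds $m_*/4$, use $\int_\R m''=2$. If not, use $0\le m''\le1/m$. In both cases $|\Psi|\lesssim1/m_*$.

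We have $\cE_2(t_0)\le(M+1)\kappa$. As long as $\cE_2\le(M+2)\kappa$, conservation of $P$ and the Sobolev and Cauchy--Schwarz inequalities give
\begin{gather*}
\|v\|_0^2+\|u\|_{1/4}^4\lesssim\kappa,\qquad\|F\|_{L^1}\lesssim\kappa^{1/2},\\
\sum_{n,l}\frac{|\hat v_{n-l}\hat u_n|}{m_n+m_l}\lesssim\|v\|_0\sum_n\frac{|\hat u_n|}{m_n^{1/2}}\lesssim\kappa^{1/2},\qquad
\Bigl(\sum_n\frac{|\hat u_n|}{m_n^{1/3}}\Bigr)^3\lesssim\kappa^{1/2}.
\end{gather*}
In particular $|\cE_3|+|\cE_4|\lesssim\kappa^{1/2}$.

The derivatives of $\cE_3$ and $\cE_4$ along the linear flow cancel $\frac d{dt}\cE_2$. Two kinds of terms remain in $\frac d{dt}(\cE_2+\cE_3+\cE_4)$. Those in which a factor $\hat u$ is replaced by $-i\hat F$ are $O(\kappa^{1/2}\|F\|_{L^1})=O(\kappa)$. The one in which $v$ is replaced by $(|u|^2)_x$ is $O(\|u\|_{1/4}^4)=O(\kappa)$.

So, for $\kappa$ large, $\cE_2\le(M+2)\kappa$ persists for a time that depends only on $M$ and $\beta$. Iteration proves the proposition.
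\end{proof}

If $s\ge0$ or $r\ge1$, Proposition \ref{glob} or \eqref{en} bounds the $H^{1/2}\times H^{-1}$ norm on every bounded time interval. Proposition \ref{base}, Step 3 and Lemma \ref{smo} then bound the $H^r\times H^s$ norm. Iterating the local result completes the proof of Theorem \ref{T1}.

\section{Ill-posedness}

\subsection{The resonant system}
We first isolate the resonances by differentiation by parts, as in \cite{BIT}. Assume $\int v=0$. We use the coordinates $X=(y_m,\hat v_k)$, where
\[
y_m=\nu_me^{im^2t}\hat u_m,\qquad\nu_m=\max\{1,2|m|\}^{1/2}.
\]
Then \eqref{B} reads $\dot X=\cR(X)+\cQ(X)+\cT(X)$. Here $\cT$ is the cubic term, $\cQ$ contains the oscillating quadratic terms, and $\cR$ the non-oscillating ones.

For $m\ge1$, call $(z,p,w)=(iy_m,y_{-m},\hat v_{2m})$ the \emph{block} $m$. The field $\cR$ acts on each block by
\begin{equation}\label{3w}
\dot z=wp,\qquad\dot p=-\bar wz,\qquad\dot w=z\bar p,
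\end{equation}
and it fixes the other coordinates. It conserves $I_m=(|z|^2+|p|^2)^{1/2}$ and $I'_m=(|w|^2+|p|^2)^{1/2}$. It has the homoclinic solutions
\begin{equation}\label{hom}
z=w=\lambda\sech\lambda t,\qquad p=-\lambda\tanh\lambda t .
\end{equation}

Let $\ell_\gamma$ be the space with norm $\sum\lan m\ran^{-\gamma}(|y_m|+|\hat v_m|)$. Fix $0<\delta\le\frac14$, and let $\|X\|$ be the norm of $\ell_\delta$. Let $\cB$ be the symmetric bilinear map obtained by integrating each oscillating factor of $\cQ$ in time.

The coefficients of $\cQ$ and $\cR$ have sizes $\nu_m/\nu_l$ (inputs $\hat v_{m-l},y_l$) and $|m-l|/(\nu_m\nu_l)$ (inputs $y_m,\bar y_l$). Those of $\cB$ are therefore of sizes $\nu_m/(\nu_l|m^2-l^2|)$ and $1/(\nu_m\nu_l|m+l|)$, with $m\ne\pm l$. Both are $O((|m|+|l|)^{-1})$. Hence the following maps are bounded, even with coefficients replaced by their moduli:
\begin{equation}\label{maps}
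\begin{gathered}
\cQ,\cR:\ell_\delta\times\ell_\delta\to\ell_{1/2+\delta},\qquad\cB:\ell_\delta\times\ell_{1/2+\delta}\to\ell_0,\\
\cR:\ell_0\times\ell_\delta\to\ell_\delta,\qquad\cT:\ell_\delta\times\ell_\delta\times\ell_\delta\to\ell_\delta .
\end{gathered}
\end{equation}

If a forcing $f$ is added to the equation for $X$, then $Y=X-\cB(X,X)$ solves
\begin{equation}\label{nf}
\dot Y=\cR(Y)+\cC(X)+f-2\cB(X,f),
\end{equation}
where $\cC=\cR(X)-\cR(Y)+\cT(X)-2\cB\bigl(X,(\cR+\cQ+\cT)(X)\bigr)$.

Call a weight $\omega\ge0$ on the coordinates \emph{admissible} if, in every monomial of the equation, the weight of the output is at most $B$ times the sum of the weights of the inputs. Let $\|X\|_\omega=\|\omega X\|$. For $\|X\|\le1$, \eqref{maps} gives
\begin{equation}\label{tame}
\|Y-X\|_\omega\lesssim_B\|X\|\,\|X\|_\omega,\qquad\|\cC(X)\|_\omega\lesssim_{B,\beta}\|X\|^2\|X\|_\omega .
\end{equation}

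\begin{lemma}\label{wie}
Let $\omega:\Z\to[0,\infty)$ be even, with $\omega(m+l)\le B(\omega(m)+\omega(l))$. If a smooth solution has $\|X(0)\|\le\epsilon$, with $\epsilon$ small in terms of $B$ and $\beta$, then $\|X(t)\|_\omega\lesssim_B\|X(0)\|_\omega$ for $0\le t\le\epsilon^{-3/2}$.
\end{lemma}

\begin{proof}
In $\|Y\|_\omega$, replace the contribution of block $m$ by $\lan m\ran^{-\delta}(\omega(m)I_m+\omega(2m)I_m')$. Since $\omega(2m)\le2B\omega(m)$, this gives an equivalent seminorm, and it is conserved by $\cR$. By \eqref{nf} and \eqref{tame}, its derivative is $O(\|X\|^2\|Y\|_\omega)$. Apply a continuity argument for $\omega=1$, and then Gronwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The positive statements are in Theorem \ref{T1}. For $(r,s)\in\cW$ with $s\ge0$, and data of small size $\epsilon$, Section 2 also gives
\begin{equation}\label{small}
\|u-e^{it\p_x^2}u_0\|_r+\|v-v_0\|_s\lesssim\epsilon^2
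\end{equation}
on a fixed time interval. Below, $T$ is small, $\epsilon\ll T$ is fixed, and $N\to\infty$.

\emph{Case 1: $s\ge0$ and $s>\min\{2r-1,r+1\}$.} Choose $\rho>r$ with $s=\min\{2\rho-1,\rho+1\}$. The data $(\epsilon+2\epsilon N^{-\rho}\cos Nx,\,0)$ converge in $H^r\times H^s$ to $(\epsilon,0)$, whose solution has $v=0$. They have size $O(\epsilon)$ in $H^\rho\times H^s$.

By \eqref{small} and \eqref{nfv}, or by \eqref{b2} if $\rho=\frac12$, $v$ equals $\int_0^t\p_x|e^{it'\p_x^2}u_0|^2dt'$ up to $O(\epsilon^3)$ in $H^s$. The Fourier coefficients of this function at $2N$ and $N$ are
\[
2i\epsilon^2tN^{1-2\rho}\quad\text{and}\quad2i\epsilon^2N^{-1-\rho}\sin N^2t .
\]
So $\sup_{t\le T}\|v\|_s\gtrsim\epsilon^2T$, and the flow is not continuous.

\emph{Case 2: $s<\max\{-1,r-2\}$.} Put $\rho=1$ if $s<-1$, and $\rho=r>1$ otherwise. The data $(\epsilon,\,2\epsilon N^{2-\rho}\cos Nx)$ converge to $(\epsilon,0)$ in $H^r\times H^s$, and are bounded in $H^\rho\times H^{\rho-2}$. The solutions have period $2\pi/N$, and $u$ is bounded in $H^\rho$. With $a(t)=\int u$, this gives
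\[
\|u-a\|_{L^\infty}\lesssim N^{-\rho},\qquad\|v_t\|_0\lesssim N^{1-\rho}.
\]

If $\rho=1$, then $\hat F_{\pm N}=\epsilon Na+O(1)$, and so $\int_0^t(N\hat u_{\pm N}+\epsilon a)dt'=O(N^{-1})$. Since
\[
i\dot a=\epsilon N(\hat u_N+\hat u_{-N})+\beta|a|^2a+O(N^{-1}),
\]
we get $a\to\epsilon e^{-i(\beta-2)\epsilon^2t}$. The solution with the limiting data is $\epsilon e^{-i\beta\epsilon^2t}$.

If $\rho=r>1$, then $\hat F_N=(\epsilon^2+o(1))N^{2-r}$ for $t\le\pi/N^2$. Thus $N^r|\hat u_N(\pi/N^2)|\to2\epsilon^2$. In both situations continuity fails.

\emph{Case 3: $(r,s)\in\cW$ and $s<0$.} Consider the data $\epsilon(N^{-r}e^{iNx},2\gamma\cos2Nx)$ for $\gamma=0,1$. Their distance in $H^r\times H^s$ tends to zero, and \eqref{small} applies with $s=0$. All frequencies of $u$ are odd multiples of $N$, so
\[
\|F-v_0e^{it\p_x^2}u_0\|_{L^1}\lesssim\epsilon^3N^{-r}.
\]
Hence $N^r|\hat u_{-N}(t)|=\gamma\epsilon^2t+O(\epsilon^3)$, and the flow is not uniformly continuous.

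\emph{Case 4: $r<\frac12$ and $-1\le s<0$.} For $\beta\ne0$, Theorem \ref{T3} shows that the flow is not continuous.

Let $\beta=0$ and $\lambda=\epsilon N^{\min\{1/2-r,-s\}}\le N$. Consider data of size $\lambda$ supported in block $N$. The scaling $(N^{3/2}u,N^2v)(N^2t,Nx)$ reduces them to data of size $\mu=\lambda/N^2$ in block $1$. By Lemma \ref{wie}, that block of $Y$ solves \eqref{3w} with error $O(\mu^3)$. So, for fixed $A$ and $t\le A/\lambda$, block $N$ of the original solution follows \eqref{3w} up to $o(\lambda)$.

Compare the plane wave $(z,p,w)=(0,\lambda,0)$ with the data given by \eqref{hom} at time $-A/\lambda$. Their distance in $H^r\times H^s$ is $O(\epsilon e^{-A})$ initially, and is $\gtrsim\epsilon$ at time $A/\lambda$. So the flow is not uniformly continuous.

If moreover $s>r-\frac12$, the data $(\lambda,\lambda,0)$ tend to zero, while $|w|$ reaches size $\lambda=\epsilon N^{-s}$. Then even continuity fails. \qed

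\section{Non-uniqueness}

\subsection{Proof of Theorem \ref{T3}}
Let $\beta\ne0$. We fix a small $\delta>0$ and then a large integer $K\ge100/\delta$; both are absolute constants. Put
\[
N_j=4^{K^j},\qquad\lambda_j=K^{2j},\qquad T_j=10\lambda_j^{-1}\log N_{j+1}.
\]
Note that $T_j\to0$. For $J\ge j_0$, consider the smooth solution with data
\[
u_0^J=\sum_{j=j_0}^J\frac{\lambda_je^{-iN_jx}}{\sqrt{2N_j}},\qquad
v_0^J=\sum_{j=j_0}^{J-1}\frac{2\cos2(N_{j+1}-N_j)x}{N_j}+\frac{2\cos2N_Jx}{N_J^2}.
\]
We work on $0\le t\le1$. The symbol $o(1)$ refers to $j_0\to\infty$, uniformly in $j_0\le j\le J$. Since $\|X(0)\|=o(1)$, Lemma \ref{wie} applies.

Call $y_m$ \emph{symmetric} if $m\equiv-1\pmod 3$, and $\hat v_k$ symmetric if $k\equiv0\pmod3$. Symmetric inputs produce only symmetric outputs. So the indicator $\chi$ of the other coordinates is an admissible weight, and symmetric data give symmetric solutions. Since $N_j\equiv1\pmod3$, our data are symmetric except for the last term of $v_0^J$, which we call the seed.

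Let $(z_j,p_j,w_j)$ be block $N_j$ of $X$. The coordinates $z_j$ and $w_j$ are not symmetric. Put $\phi_j=w_j(|p_j|^2-|z_j|^2)$; for solutions of \eqref{3w}, this expression equals $\ddot w$.

\begin{proposition}\label{casc}
There are $C_0,c_0>0$, depending only on $K$, with the following property for $j_0$ large. For all $j_0\le j\le J$ there is $t_j\in[0,T_j]$ such that $|z_j(t_j)|\ge c_0\lambda_j$ and
\begin{gather}
|\phi_j(t)|\le C_0\lambda_j^3e^{\lambda_j(t-t_j)/2}+N_j^{-1}\quad\text{for }0\le t\le t_j,\label{P1}\\
\Bigl|\int_0^1e^{-\lambda_{j-1}(t-t_j)}\phi_j(t)\,dt\Bigr|\ge c_0\lambda_j^2.\label{P2}
\end{gather}
\end{proposition}

Assume this for the moment. Fix $j_0$ large and let $J\to\infty$. With or without the seed, the data converge to the same limit in $H^r\times L^2$ for every $r<\frac12$. The limit is small in that space when $j_0$ is large.

Lemma \ref{wie} with $\omega=\lan m\ran^{\delta-\delta'}$ bounds both families of solutions in $\ell_{\delta'}$, for every $0<\delta'<\delta$. By the equation and the Arzel\`a--Ascoli theorem, subsequences converge in $C([0,1];H^r\times H^s)$ for all $r<\frac12$ and $s<0$. Taking $r+s>0$, we see that the limits solve \eqref{B}.

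The limit without the seed has $\hat u_{N_j}\equiv0$ for all $j$. The limit with the seed has $\sup_{t\le T_j}|\hat u_{N_j}|>0$ for all $j\ge j_0$. This proves Theorem \ref{T3}.

\subsection{The averaged equations}
Fix $j$ and write
\[
n=N_j,\quad N=N_{j+1},\quad\lambda=\lambda_j,\quad\Lambda=N^\delta .
\]
Put $h=1/n$ if $j<J$, and $h=0$ if $j=J$. Lemma \ref{wie} and \eqref{tame}, for the weight $\omega_j=\min\{\lan m\ran,\Lambda\}^\delta$, give
\begin{equation}\label{low}
\|X\|_{\omega_j}\lesssim\lambda,\qquad\|Y-X\|_{\omega_j}+\|\cC(X)\|_{\omega_j}=o(\lambda).
\end{equation}
Thus the blocks $m\le\Lambda$ have size $O(\lambda)$, and their invariants $I_m,I_m'$ vary by $o(\lambda)$. In view of the initial data, and with an absolute constant $C$,
\begin{equation}\label{other}
\text{every block $m\le\Lambda$ with $m\ne n$ has size at most }C\lambda/K^2 .
\end{equation}

We write $f=\cO(\gamma)$ if $\sup_t\sum_m|\hat f_m|\le C'\Lambda^C\gamma$, where the exponent $C$ is absolute and $C'$ depends only on $\delta,K,\beta$. We choose $\delta$ so that $\Lambda^C\le N^{1/8}$ for all the exponents that occur. Let $U_0,V_0$ be the parts of $u,v$ with frequencies $|m|\le\Lambda$.

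\begin{lemma}\label{avg}
There are trigonometric polynomials $\mathsf u,\mathsf v$ of degree $O(\Lambda)$, with $\mathsf v$ real and of mean zero, such that
\begin{equation}\label{eff}
\begin{cases}
i\mathsf u_t+\mathsf u_{xx}=\mathsf u\mathsf v+\beta|\mathsf u|^2\mathsf u+\cO(N^{-3}),\\[2pt]
\mathsf v_t=(|\mathsf u|^2)_x+\dfrac{\beta h}{nN^2}\im(\phi_{j+1}e^{2inx})+\cO(N^{-3}).
\end{cases}
\end{equation}
They differ from $U_0,V_0$ by $\cO(N^{-1})$, and by $\cO(N^{-3})$ at $t=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Let $\Sigma=\{m:\operatorname{dist}(m,N\Z)\le\Lambda,\ |m|\le N\Lambda\}$ and
\[
\omega(m)=\min\bigl\{1,\ \operatorname{dist}(m,N\Z)/\Lambda+|m|/(N\Lambda)\bigr\}^{100/\delta}.
\]
Each frequency of the data is either at least $N^K$, or at most $2N$ and within $2n$ of $N\Z$. Hence $\|X\|_\omega\lesssim N^{-50}$ at $t=0$, and for $t\le1$ by Lemma \ref{wie}.

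Since $\omega=1$ outside $\Sigma$, \eqref{maps} shows that the projection of $(u,v)$ to $\Sigma$ solves \eqref{B} up to $\cO(N^{-10})$. In the rest of this proof, $(u,v)$ denotes that projection. As $\#\Sigma\lesssim\Lambda^2$, the $L^2$ norm may be used in the definition of $\cO$.

Let $U_q,V_q,F_q$ be the parts of $u,v,F$ with frequencies near $qN$. From $\|X\|=o(1)$ we get
\[
\sum|\hat u_m|\le1,\quad u-U_0=\cO(N^{-1/2}),\quad v,\,F,\,\p_tV_0=\cO(1),\quad v_t=\cO(N^{1/2}).
\]

We shall use the following observation twice. Let $g=\Pi u$, where $\Pi$ is a Fourier projection and $g(0)=0$, and let $\gamma\ge N^{-10}$. Suppose that
\[
\Pi F=\Pi(vg+H+H')+\cO(\gamma),\qquad|H'|\lesssim_\beta|g|,
\]
and that the Duhamel integral $d$ of $\Pi H$ is $\cO(\gamma)$. Then $g=\cO(\gamma)$. This is the $L^2$ estimate for $g-d$, in which $\Pi(v(g-d))$ drops out because $v$ is real. To bound $d$ we integrate by parts in time, using $\p_t(e^{il^2t}\hat u_l)=-ie^{il^2t}\hat F_l+\cO(N^{-10})$.

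\emph{Step 2: sizes of the harmonics.} Take $g=\sum_{|q|\ge2}U_q$, $\tilde u=u-g$ and $H=v\tilde u+\beta|\tilde u|^2\tilde u$. Let $\alpha=\sup_t\sum|\hat g_m|$. All phases in $d$ are at least $N^2$ in modulus. For $|q|\ge2$ we have $\p_tV_q=\cO(1+N\alpha)$, while $v_tU_{\pm1}=\cO(1)$. Hence $\alpha=\cO(N^{-2}(1+N\alpha))$, and so $\alpha=\cO(N^{-2})$.

The equation for $v$ now gives $V_q=\cO(N^{-1})$ for $|q|\ge3$, and
\begin{equation}\label{V12}
\p_tV_2=2iNU_1\ov{U_{-1}}+\cO(N^{-1}),\quad
\p_tV_1=\p_x(U_1\ov{U_0}+U_0\ov{U_{-1}})+\cO(N^{-3/2}).
\end{equation}
The phases in the second formula have size $N^2$, and $F_{\pm1}=V_{\pm1}U_0+\cO(N^{-1/2})$. Integrating by parts and absorbing the term in $V_{\pm1}$, we get $V_{\pm1}=\cO(N^{-3/2})$. Consequently
\begin{equation}\label{F1}
F_{\pm1}=(V_0+2\beta|U_0|^2)U_{\pm1}+V_{\pm2}U_{\mp1}+\beta U_0^2\ov{U_{\mp1}}+\cO(N^{-3/2}).
\end{equation}

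Next let $u^c=\hat u_Ne^{iNx}+\hat u_{-N}e^{-iNx}$, and take $g=U_1+U_{-1}-u^c$ and
\[
H=(V_0+V_2+V_{-2}+2\beta|U_0|^2)u^c+\beta U_0^2\ov{u^c}.
\]
Now the phases are $\gtrsim N$. The factors, after removal of their linear oscillation, have time derivatives of the same order as the factors themselves. Hence
\begin{equation}\label{side}
U_{\pm1}=\hat u_{\pm N}e^{\pm iNx}+\cO(N^{-3/2}),\qquad i\p_tU_{\pm1}=N^2U_{\pm1}+\cO(N^{-1/2}).
\end{equation}
With $\psi=2iN\hat u_N\ov{\hat u_{-N}}$, it follows from \eqref{V12} that
\begin{equation}\label{V2}
\p_tV_2=\psi e^{2iNx}+\cO(N^{-1}),\quad V_2=(w_{j+1}+he^{-2inx})e^{2iNx}+\cO(N^{-1}).
\end{equation}

\emph{Step 3: averaging.} For functions with frequencies $O(\Lambda)$, write $f\equiv g$ if $f-g=\cO(N^{-3})+\p_t\cO(N^{-3})$. This relation is preserved by $\p_x$, by $\p_x^{-1}\bP$, and by multiplication by $U_0$ or $\ov{U_0}$.

By \eqref{side}, $U_1U_{-1}\equiv0$ and $\hat u_{\pm N}^2\equiv0$. By \eqref{side} and \eqref{V12},
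\[
V_{\mp1}U_{\pm1}\equiv-iN^{-2}(\p_tV_{\mp1})U_{\pm1}\equiv\mp N^{-1}|\hat u_{\pm N}|^2U_0 .
\]
From $4N^2U_{\pm2}=i\p_tU_{\pm2}-V_{\pm2}U_0+\cO(N^{-1})$ we get $V_{\mp2}U_{\pm2}\equiv-|V_2|^2U_0/(4N^2)$. Put
\[
G=\frac{\bP|V_2|^2}{2N^2},\qquad\varrho=|U_1|^2+|U_{-1}|^2 .
\]
All other products that contribute to the low frequencies are $\cO(N^{-3})$. Therefore
\begin{equation}\label{U0}
\begin{aligned}
(i\p_t+\p_x^2)U_0&\equiv(V_0-G+2\beta\bP\varrho+\beta|U_0|^2+c(t))U_0,\\
\p_tV_0&\equiv(|U_0|^2)_x+\varrho_x,
\end{aligned}
\end{equation}
where $c(t)=\cO(N^{-1})$ is real and independent of $x$.

To compute $\varrho_x$ we use the local mass identity
\[
\p_t|U_{\pm1}|^2+2\p_x\im(\ov{U_{\pm1}}\p_xU_{\pm1})=2\im(F_{\pm1}\ov{U_{\pm1}})+\cO(N^{-10}).
\]
By \eqref{side}, we have $\bP|U_{\pm1}|^2=\cO(N^{-2})$ and $\im(\ov{U_{\pm1}}\p_xU_{\pm1})=\pm N|U_{\pm1}|^2+\cO(N^{-2})$. Apply $\bP/(2N)$ to the identity, and use \eqref{F1} and $U_1U_{-1}\equiv0$. For both signs this gives
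\[
\p_x|U_{\pm1}|^2\equiv N^{-1}\bP\im(V_2U_{-1}\ov{U_1}).
\]
By \eqref{V12}, the right side is $\frac12G_t+\cO(N^{-3})$. With \eqref{V2} we conclude that
\[
\varrho_x\equiv G_t\equiv\frac h{N^2}\re(\psi e^{2inx}),\qquad
2\beta\bP\varrho\equiv\Theta:=\frac{\beta h}{nN^2}\im(\psi e^{2inx}).
\]
Finally, \eqref{F1} and \eqref{side} give, with $c_1=\beta\int U_0^2$,
\[
\dot\psi=\phi_{j+1}+2N\bigl(c_1\ov{\hat u_{-N}^2}-\ov{c_1}\hat u_N^2\bigr)+\cO(N^{-1}).
\]
Hence $N^{-2}\dot\psi\equiv N^{-2}\phi_{j+1}$.

It follows from \eqref{U0} that $U_0\exp(i\int_0^tc\,dt')$ and $V_0-G+\Theta$ satisfy \eqref{eff} in the sense of $\equiv$. We define $\mathsf u,\mathsf v$ by absorbing the terms $\p_t\cO(N^{-3})$ into these two functions. At $t=0$ we have $\psi=0$ and $|w_{j+1}|\le N^{-2}$, which gives the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{casc}}
We use downward induction on $j$. Let $\mathsf X,\mathsf Y$ be the coordinates of $(\mathsf u,\mathsf v)$, and let $(z,p,w)$ be block $n$ of $\mathsf Y$. It differs from $(z_j,p_j,w_j)$ by $o(1)$. The bounds \eqref{low} and \eqref{other} carry over to $\mathsf X$ and $\mathsf Y$, the second one for all $m\ne n$. In particular, $(z,p,w)$ solves \eqref{3w} on $[0,1]$ with error $o(\lambda)$.

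\emph{Step 1: differential inequalities.} Let $\zeta=z+w$. Let $\xi$ be the sum of $|z-w|$ and of $n^\delta$ times the seminorm $\|\cdot\|_\chi$ of $\mathsf Y$ with block $n$ removed. Then
\[
n^\delta\|\mathsf X\|_\chi\sim n^\delta\|\mathsf Y\|_\chi\sim|\zeta|+\xi .
\]
Put $e=N^{-5/2}$ and $f_0=\beta h\phi_{j+1}/(2inN^2)$, which is the forcing of the mode $2n$ in \eqref{eff}. We apply \eqref{nf}, together with \eqref{tame} for the weight $\chi$, and \eqref{other} with $K$ large. This gives
\begin{equation}\label{ode}
\begin{aligned}
|\dot\zeta-\lambda\zeta-f_0|&\le\varepsilon\lambda(|\zeta|+\xi)+o(1)|f_0|+e,\\
\dot\xi&\le\tfrac14\lambda\xi+\varepsilon\lambda(|\zeta|+\xi)+2|f_0|+e,
\end{aligned}
\end{equation}
where
\[
\varepsilon(t)=\frac{|p-\lambda|}\lambda+o(1)\le\frac1{2\lambda}\int_0^t(|z|^2+|w|^2)dt'+o(1).
\]
Let $\eta=1/100$. Define $t_j$ as the first time at which the last integral equals $\eta\lambda$, and put $t_j=1$ if there is no such time. Then $\varepsilon\le\eta$ on $[0,t_j]$.

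\emph{Step 2: triggering.} We claim that there is $t^\sharp\le\lambda^{-1}\log N$ such that $|\zeta|+\xi\lesssim n^{-2}$ on $[0,t^\sharp]$ and
\begin{equation}\label{cone}
\xi(t^\sharp)\le2|\zeta(t^\sharp)|,\qquad2\sup|f_0|+e\le\eta\lambda|\zeta(t^\sharp)|.
\end{equation}
If $j=J$, then $f_0=0$, and both $|\zeta(0)|$ and $\xi(0)$ equal $(1+o(1))n^{-2}$. So we take $t^\sharp=0$.

Let $j<J$. Then $|\zeta(0)|+\xi(0)\le e$. Put $t_*=t_{j+1}$ and $\mu=|\beta|\lambda^2/(nN)^2\ge N^{-9/4}$. Since $\lambda t_*\le10K^{-1}\log N$, we have
\begin{equation}\label{neg}
e\cdot\exp(2\lambda t_*)=o(\mu).
\end{equation}
By \eqref{P1} and \eqref{P2} at level $j+1$, and the bound $|\phi_{j+1}|\lesssim\lambda_{j+1}^3$,
\[
|f_0|\le C_K\mu\lambda\min\{1,e^{3\lambda(t-t_*)}\}+N^{-3},\qquad
\Bigl|\int_0^1e^{-\lambda(t-t_*)}f_0\,dt\Bigr|\ge c_K\mu .
\]
Gronwall's inequality, \eqref{ode} and \eqref{neg} give $|\zeta|+\xi\le C_K\mu e^{2\lambda(t-t_*)}$ on $[0,t_j]$.

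Let $t^\sharp=t_*+A/\lambda$, with $A$ fixed. The last bound shows that $t^\sharp<t_j$ and that $\varepsilon=o(1)$ on $[0,t^\sharp]$. Inserting it in \eqref{ode} and integrating, we get
\[
|\zeta(t^\sharp)|\ge e^A\bigl(c_K-C_Ke^{-A}-o(1)\bigr)\mu,\qquad\xi(t^\sharp)\le\bigl(C_Ke^{A/4}+o(1)\bigr)\mu .
\]
Choosing $A$ large in terms of $K$ proves the claim.

\emph{Step 3: growth.} Let $t^\sharp\le t\le t_j$. As long as $\xi\le2|\zeta|$ and $|\zeta|\ge|\zeta(t^\sharp)|$, \eqref{ode} and \eqref{cone} give
\[
|\dot\zeta-\lambda\zeta|\le4\eta\lambda|\zeta|,\qquad\dot\xi\le(\tfrac12+4\eta)\lambda|\zeta| .
\]
Both conditions therefore persist up to $t_j$, and $0.9\lambda\le\frac d{dt}\log|\zeta|\le1.1\lambda$.

Since $|\zeta(t^\sharp)|\ge N^{-3}$ and $|\zeta|\lesssim\lambda$, we get $t_j\le t^\sharp+4\lambda^{-1}\log N\le T_j$. Thus the integral does reach $\eta\lambda$. As $|\zeta(t^\sharp)|\lesssim n^{-2}$, this forces $\lambda t_j\to\infty$. Moreover,
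\begin{equation}\label{back}
|\zeta|+\xi\lesssim\lambda e^{\lambda(t-t_j)/2}+n^{-2}\quad\text{on }[0,t_j].
\end{equation}
Lemma \ref{avg} gives $|w_j|\lesssim|\zeta|+\xi+N^{-3/4}$. Hence \eqref{P1} holds with an absolute constant $C_0$.

\emph{Step 4: the shape of the pulse.} Take any sequence of triples $(j_0,j,J)$ with $j_0\to\infty$ for which the induction hypothesis holds. The functions $\lambda^{-1}(z,p,w)(t_j+\tau/\lambda)$ are uniformly bounded, and they solve \eqref{3w} up to $o(1)$ on intervals that exhaust $\R$. So a subsequence converges locally uniformly to a solution $(Z,\Pi,W)$ of \eqref{3w}.

The two invariants of this solution equal $1$. Therefore $W''=W(1-2|W|^2)$. By \eqref{back}, $W$ and $W'$ vanish at $-\infty$, and $\int_{-\infty}^0(|Z|^2+|W|^2)d\tau=\eta$. It follows that
\[
W=e^{i\vartheta}\sech(\tau-\tau_0),\qquad|Z|=|W|,
\]
where $\tau_0$ is determined by $\eta$. In particular $|z_j(t_j)|/\lambda\to\sech\tau_0$.

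The term $N_j^{-1}$ in \eqref{P1} is negligible in \eqref{P2}, since $e^{\lambda_{j-1}t_j}\le n^{10/K}$. So dominated convergence gives
\[
\frac1{\lambda^2}\Bigl|\int_0^1e^{-\lambda_{j-1}(t-t_j)}\phi_j\,dt\Bigr|\to\Bigl|\int_\R e^{-\tau/K^2}W''d\tau\Bigr|=\frac1{K^4}\int_\R e^{-\tau/K^2}\sech(\tau-\tau_0)\,d\tau .
\]
Both limits are positive and depend only on $K$. Let $c_0$ be half of the smaller one. Then the induction closes for all large $j_0$, uniformly in $j$ and $J$. \qed

\section{The integrable case}

For $\beta=0$, \eqref{B} is the system of Yajima and Oikawa \cite{YO}, which has a Lax pair. We prove Theorem \ref{T4} by the method of commuting flows of Killip and Vi\c san \cite{KV}. Fix $\frac14<r<\frac12$ and a ball of $H^r\times H^{-1}$. All estimates are uniform on this ball, for $\kappa$ large.

\subsection{A conserved quantity}
Let $D=-i\p_x$ and $L=D^2+v$. For real $|\alpha|\le\frac12$, put $\cG_\alpha=((D+\alpha)^2+v+\kappa^2)^{-1}$. The spectral theorem and the resolvent identity give, for $0\le a\le a'\le1$,
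\[
\|\cG_\alpha\|_{H^a\to H^{a'}}\lesssim\kappa^{a'-a-2},\qquad\|\cG_\alpha-\cG_{\alpha'}\|_{H^r\to H^r}\lesssim|\alpha-\alpha'|\kappa^{-3}.
\]
Since $H^r\subset L^4$, the equations
\[
\Psi=\cG_\alpha(u\phi),\qquad\alpha=\tfrac12\re\int\bar u\Psi,\qquad\phi=1+\tfrac12(D+\alpha)^{-1}\bP(\bar u\Psi)
\]
are solved by contraction. The solution depends smoothly on $(u,v)$, and
\[
|\alpha|+\|\phi-1\|_1+\|\Psi\|_r\lesssim\kappa^{-2},\qquad\|\Psi\|_1\lesssim\kappa^{-1}.
\]
The function $(D+\alpha)\phi-\frac12\bar u\Psi$ is an imaginary constant. Its inner product with $\phi$ is real, so it vanishes. Thus $\phi$ lies in the kernel of the self-adjoint operator $D+\alpha-\frac12\bar u\cG_\alpha u$. Differentiating this relation and pairing with $\phi$ gives
\begin{equation}\label{grad}
2\cN\,d\alpha=2\re\int\phi\ov\Psi\,du-\int|\Psi|^2dv,
\end{equation}
where $\cN=\|\phi\|_0^2+\lan(D+\alpha)\Psi,\Psi\ran=1+O(\kappa^{-3})$.

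\begin{lemma}
Smooth solutions of \eqref{B} with $\beta=0$ conserve $\alpha$.
\end{lemma}

\begin{proof}
Put $(\psi,\varphi)=e^{i\alpha x}(\Psi,\phi)$, so that $(L+\kappa^2)\psi=u\varphi$ and $\varphi_x=\frac i2\bar u\psi$. The Wronskian $W=u\bar\psi_x-u_x\bar\psi$ satisfies $W_x=\bar\psi(L+\kappa^2)u-|u|^2\bar\varphi$. Since $\int\varphi\bar\psi u$ is real and $\varphi W$ is periodic,
\[
2\im\int\varphi\bar\psi Lu=2\im\int\varphi W_x=-\re\int\bar u\psi W=\int(|u|^2)_x|\psi|^2 .
\]
Inserting $u_t=-iLu$ and $v_t=(|u|^2)_x$ in \eqref{grad} gives $\dot\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The system \eqref{B} has the Hamiltonian form $iu_t=\p E/\p\bar u$, $v_t=\p_x(\p E/\p v)$. By \eqref{grad}, the Hamiltonian $\kappa^2M-2\kappa^4\alpha$ generates
\begin{equation}\label{kap}
iu_t=\kappa^2u-\kappa^4\cN^{-1}\Psi\bar\phi,\qquad v_t=\kappa^4\cN^{-1}(|\Psi|^2)_x .
\end{equation}
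For fixed $\kappa$, this vector field is Lipschitz on the ball. Apart from the linear term it gains regularity, so its flow $\Phi_t^\kappa$ preserves smoothness. The flow $\Phi_t$ of \eqref{B} is symplectic and conserves $M$ and $\alpha$. It therefore commutes with $\Phi_t^\kappa$ on smooth data.

The bounds above give
\begin{gather}
\|\kappa^2u-\kappa^4\cN^{-1}\Psi\bar\phi-\kappa^2L\cG_0u\|_r\lesssim1,\notag\\
\bigl\|\kappa^4\cN^{-1}|\Psi|^2-|u|^2\bigr\|_0\lesssim\kappa^{1/4-r}.\label{diff}
\end{gather}
The second estimate uses $\|\kappa^2\cG_0u-u\|_{1/4}\lesssim\kappa^{1/4-r}$.

For both flows, $v_t$ is thus bounded in $H^{-1}$. The operator $\kappa^2L\cG_0$ is self-adjoint and commutes with $L$. So the energy estimate in Lemma \ref{lin} bounds its propagator on $H^r$, uniformly in $\kappa$. By a continuity argument, both flows and their compositions stay in a larger ball for a time $T$ independent of $\kappa$.

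Since the flows commute, the velocity of the path $\tau\mapsto\Phi_\tau\Phi^\kappa_{t-\tau}(u_0,v_0)$ is the difference of the two vector fields. By \eqref{diff}, the $v$ components of $\Phi_t$ and $\Phi_t^\kappa$ differ by $O(\kappa^{1/4-r})$ in $H^{-1}$. Hence the map from smooth data to $v\in C_tH^{-1}$ is a uniform limit of Lipschitz maps.

Now take smooth data that form a Cauchy sequence in $H^r\times H^s$. Then $v_j$ is Cauchy in $C_tH^{-1}$ and bounded in $\cV^{-1}$. By \eqref{weak}, interpolation and density, $u_j=U_{v_j}(t,0)u_j(0)$ is Cauchy in $C_tH^r$. Finally, $\p_tv_j=(|u_j|^2)_x$ is Cauchy in $C_tH^{2r-3/2}$, so $v_j$ is Cauchy in $C_tH^s$. \qed

\end{document}
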